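\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemmaapp}{Lemma}
\renewcommand{\thelemmaapp}{A.\arabic{lemmaapp}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rnkp}{\mathbb R^n_{k,+}}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Sharp $L^2$-CKN inequalities on orthants by orthogonality]
{Sharp $L^2$-Caffarelli--Kohn--Nirenberg inequalities on half-spaces and
orthants: a short proof by orthogonality}
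\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Lodha, Lu and Sengupta recently found the best constant and all the
extremal functions of the $L^2$-Caffarelli--Kohn--Nirenberg (CKN) inequality on
the orthants $\Rnkp$. We give a short, self-contained proof of their theorem. In
Emden--Fowler variables a function is orthogonal to its axial derivative. This
reduces the inequality, for all parameters at once, to Pythagoras' theorem and
one application of the Cauchy--Schwarz inequality, whose equality case gives the
extremals. No reflection, spherical harmonic expansion or advance knowledge of
the extremals is needed, and sharpness on the Hardy line follows without a
minimizing sequence.
\end{abstract}

\maketitle

\section{Introduction}

Caffarelli, Kohn and Nirenberg \cite{CKN} proved a family of first order
interpolation inequalities with power weights. Its quadratic members have the
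form
\begin{equation}\label{eq:CKN}
\left(\int_\Omega\frac{|\nabla u|^2}{|x|^{2b}}\,dx\right)
\left(\int_\Omega\frac{u^2}{|x|^{2a}}\,dx\right)
\ge C^2\left(\int_\Omega\frac{u^2}{|x|^{a+b+1}}\,dx\right)^2,
\end{equation}
with $\Omega=\R^n\setminus\{0\}$ in the classical setting. For $b=0$ and
$a=-1,0,1$ these are Heisenberg's uncertainty principle, the hydrogen
uncertainty principle and Hardy's inequality. The best constant was found by
Catrina and Wang \cite{CW} on the line $a=b+1$, by Costa \cite{Cos} in part of
the $(a,b)$-plane, and by Catrina and Costa \cite{CC} in general.

\begin{theorema}[\cite{CC}]\label{Th:A}
For $\Omega=\R^n\setminus\{0\}$, the best constant in \eqref{eq:CKN} is
$\frac12\bigl(|b+1-a|+|n-2b-2|\bigr)$. It is attained if and only if
$a\ne b+1$.
\end{theorema}

Cazacu, Flynn and Lam \cite{CFL} later gave an elementary proof, and showed that
the extremals lie in the natural energy space.

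The constant can increase when the origin is a boundary point. For $n\ge1$ and
$0\le k\le n$, let
\[
\Rnkp=\{x\in\R^n:\ x_{n-k+1}>0,\dots,x_n>0\},
\]
and from now on let $\Omega=\Rnkp\setminus\{0\}$. On these domains Hardy's
inequality was treated in \cite{SY} and Heisenberg's in \cite{LLLS1}. The general
case is the main theorem of Lam, Lodha, Lu and Sengupta
\cite[Theorem 1.1]{LLLS}, and our purpose is to prove it more simply.

All functions are real valued. We write $E(u)$, $F(u)$, $M(u)$ for the three
integrals in \eqref{eq:CKN}, so that the inequality reads $EF\ge C^2M^2$. The
space $S_{a,b}$ is the completion of $C_c^\infty(\Omega)$ in the norm
$\|u\|_{a,b}=(E(u)+F(u))^{1/2}$. The weights are continuous and positive on
$\Omega$, so $S_{a,b}$ embeds continuously in $H^1_{\rm loc}(\Omega)$. Put
\[
\tau=b+1-a,\qquad h=\frac{n-2b-2}{2},\qquad \mu=k(n+k-2),\qquad
\theta=\sqrt{h^2+\mu},
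\]
and let $\eps=\sgn\tau$, with $\eps=1$ when $\tau=0$.

\begin{theorem}\label{Th:main}
Let $0\le k\le n$ and $a,b\in\R$. Inequality \eqref{eq:CKN} holds for every
$u\in S_{a,b}$ with
\[
C=\theta+\frac{|\tau|}{2}
=\frac{|b+1-a|+\sqrt{(n-2b-2)^2+4k(n+k-2)}}{2},
\]
and this constant is sharp. If $\tau\ne0$, the functions in $S_{a,b}$ that give
equality are exactly
\begin{equation}\label{eq:extremals}
u(x)=c\,\Bigl(\prod_{i=n-k+1}^n x_i\Bigr)|x|^m
\exp\Bigl(\frac{\lambda}{\tau}|x|^\tau\Bigr),
\qquad m+k=-h+\eps\theta,
\end{equation}
where $\lambda\tau<0$ and $c$ is constant on each component of $\Omega$. If
$\tau=0$, only $u=0$ gives equality.
\end{theorem}

\begin{remark}
The set $\Omega$ is connected, and $c$ is a single real number as in \cite{LLLS},
unless $(n,k)=(1,0)$. In that case the statement of \cite{LLLS} needs the small
correction made above. For instance, when $a=-1$ and $b=0$, both $|x|e^{-x^2}$
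and $xe^{-x^2}$ are extremal.
\end{remark}

Two proofs of the inequality appear in \cite{LLLS}. The first extends $u$ by odd
reflections, expands it in spherical harmonics and determines which harmonics
survive. It then conjugates the radial coefficients by a power of $|x|$ whose
exponent solves a quadratic equation, and compares the two roots. Sharpness for
$\tau=0$ requires a separate minimizing sequence. The second proof, for
$\tau\neq0$, divides $u$ by the extremal supplied by the first and expands a
weighted Dirichlet integral, once for each sign of $\tau$. For $k=0$, the
shortest proof we know is that of \cite{CFL}. It expands a three-term square for
two values of an auxiliary parameter and compares the resulting constants, and it
approximates the extremals separately in four parameter regions.

The proof below replaces these computations by one observation. Let
$s=\log|x|$, $v=|x|^hu$ and $w=e^{\tau s}v$. In $L^2$ of the cylinder over
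$\Omega\cap\Sn$, the functions $v$ and $v_s$ are orthogonal. Hence the norm of
$\theta v\pm v_s$ does not depend on the sign, and we may choose the sign that
suits $\tau$:
\[
\Bigl(\theta+\frac{|\tau|}2\Bigr)M=\langle\theta v-\eps v_s,w\rangle
\le\bigl(\theta^2\|v\|^2+\|v_s\|^2\bigr)^{1/2}\|w\|\le\sqrt{EF}.
\]
The two summands of the constant are thus the contributions of two orthogonal
directions. The exponent $m$ and the exponential profile play no part in the
argument until they are read off from the equality case.

The tools are classical. The Emden--Fowler transformation was applied to CKN
inequalities in \cite{CW} and to Hardy's inequality on cones in, for example,
\cite{FM}. In \cite{BGS} it is combined with the Cauchy--Schwarz inequality to
get an uncertainty principle for the Hardy deficit. Hardy identities are derived
from orthogonality relations in \cite{MOW}, and the angular variable is handled
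here by Picone's identity. The closest arguments are the square of \cite{CFL} and
the identities of \cite[Section 4]{LLLS}; see Remark \ref{rmk:identity}. Our
contribution is the short route to the whole of Theorem \ref{Th:main}. We do not
treat the Poincar\'e and stability theorems of \cite{LLLS}.

Section \ref{S:prelim} records the change of variables and Picone's identity.
Section \ref{S:proof} proves Theorem \ref{Th:main}. The Appendix checks, by one
truncation, that the functions \eqref{eq:extremals} belong to the completion
$S_{a,b}$; in \cite{LLLS} only the finiteness of their norm is examined.

\section{Preliminaries}\label{S:prelim}

\subsection{Emden--Fowler variables}
Let $\omega=\Omega\cap\Sn$ and $Z=\R\times\omega$, and let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(Z,ds\,d\sigma)$. When $n=1$, $d\sigma$
is counting measure and $\nabla_\sigma=0$. To $u\in H^1_{\rm loc}(\Omega)$ we
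associate
\[
v(s,\sigma)=e^{hs}u(e^s\sigma),\qquad w=e^{\tau s}v .
\]
For $x=e^s\sigma$ we have $dx=e^{ns}ds\,d\sigma$ and
$|\nabla u|^2=e^{-2(h+1)s}\bigl((v_s-hv)^2+|\nabla_\sigma v|^2\bigr)$. Since
$n-2h=2b+2$,
\begin{equation}\label{eq:EF}
E=\|v_s-hv\|^2+\|\nabla_\sigma v\|^2,\qquad F=\|w\|^2,\qquad
M=\langle v,w\rangle .
\end{equation}

\subsection{The angular variable}
Let $Y(\sigma)=\sigma_{n-k+1}\cdots\sigma_n$, with $Y=1$ if $k=0$. This function
is positive on $\omega$ and vanishes on $\partial\omega$. It is the restriction of
a homogeneous harmonic polynomial of degree $k$, so $-\Delta_\sigma Y=\mu Y$. Set
$Rv=Y\nabla_\sigma(v/Y)$. The product rule gives Picone's identity
$|Rv|^2=|\nabla_\sigma v|^2-\nabla_\sigma Y\cdot\nabla_\sigma(v^2/Y)$, and an
integration by parts yields
\begin{equation}\label{eq:picone}
\|\nabla_\sigma v\|^2=\mu\|v\|^2+\|Rv\|^2,\qquad v\in C_c^\infty(Z).
\end{equation}

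\section{The sharp inequality and its extremals: proof of Theorem
\ref{Th:main}}\label{S:proof}

Throughout this section $C=\theta+|\tau|/2$ and $Tv=\theta v-\eps v_s$.

\begin{lemma}\label{L:key}
The form $M$ is finite and continuous on $S_{a,b}$, and every $u\in S_{a,b}$
satisfies
\begin{equation}\label{eq:key}
E=\|Tv\|^2+\|Rv\|^2,\qquad \langle Tv,w\rangle=CM .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\Omega)$, integration by parts in $s$ gives
$\langle v_s,v\rangle=0$ and $\langle v_s,w\rangle=-\frac\tau2M$. The first
relation, with \eqref{eq:EF} and \eqref{eq:picone}, gives
\[
E=\|v_s\|^2+(h^2+\mu)\|v\|^2+\|Rv\|^2=\|Tv\|^2+\|Rv\|^2 .
\]
The second gives $\langle Tv,w\rangle=(\theta+\eps\tau/2)M=CM$.

It follows that, on test functions, $\|Tv\|$, $\|Rv\|$, $\|w\|$ and the weighted
$L^2$ norm $M^{1/2}$ are all bounded by a multiple of $\|u\|_{a,b}$. For $M$,
use $CM\le\|Tv\|\|w\|$ if $\tau\ne0$, and $M=F$ if $\tau=0$. Everything therefore
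extends to $S_{a,b}$ by continuity, the limits being identified by convergence in
$H^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
By Lemma \ref{L:key} and the Cauchy--Schwarz inequality,
\[
CM=\langle Tv,w\rangle\le\|Tv\|\,\|w\|\le\sqrt{EF},
\]
which is \eqref{eq:CKN}. For $u\ne0$, equality holds if and only if
\begin{equation}\label{eq:equality}
Rv=0\qquad\text{and}\qquad Tv=\kappa w\quad\text{for some }\kappa\ge0 .
\end{equation}

\smallskip
\noindent\emph{The case $\tau\ne0$.} In \eqref{eq:equality} we must have
$\kappa=CM/F>0$. Let
\begin{equation}\label{eq:phi}
\varphi(s)=\exp\Bigl(\eps\theta s-\frac{\kappa}{|\tau|}e^{\tau s}\Bigr).
\end{equation}
Then $\varphi'=\eps(\theta-\kappa e^{\tau s})\varphi$, so
$Tv-\kappa w=-\eps\varphi\,\partial_s(v/\varphi)$. Thus \eqref{eq:equality} says
precisely that $v/(\varphi Y)$ has zero weak gradient, that is, $v=c\,\varphi Y$
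with $c$ constant on each component of $Z$. In terms of $u$, this is
\eqref{eq:extremals} with $\lambda=-\eps\kappa$. Conversely, for every $\kappa>0$
these functions belong to $S_{a,b}$, by Lemma \ref{L:approx}, and satisfy
\eqref{eq:equality}. So they are exactly the extremals, and $C$ is sharp.

\smallskip
\noindent\emph{The case $\tau=0$.} Now $w=v\in L^2(Z)$, and \eqref{eq:equality}
forces $v=e^{(\theta-\kappa)s}g(\sigma)$ for some $g$. Such a function is square
integrable only if it vanishes, so there is no nonzero extremal.

Suppose that \eqref{eq:CKN} holds with a constant $K\ge0$, that is,
$K\|v\|\le\sqrt E$. For every $t>0$ and every test function,
\[
K\langle v,e^{ts}v\rangle\le K\|v\|\,\|e^{ts}v\|\le\sqrt E\,\|e^{ts}v\| .
\]
Since $v$, $E$ and $\theta$ do not depend on $a$, this is \eqref{eq:CKN} with the
constant $K$ for the pair $(b+1-t,b)$, and it extends to $S_{b+1-t,b}$ by
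continuity. The previous case gives $K\le\theta+t/2$. Letting $t\to0$, we get
$K\le\theta=C$.
\end{proof}

The last step uses the familiar fact that Hardy's inequality implies an
uncertainty principle with the same constant (see, e.g., the introduction of
\cite{HY}). Here it serves to bound the Hardy constant from above.

\begin{remark}\label{rmk:identity}
For $\tau\ne0$, $u\ne0$ and $\kappa=\sqrt{E/F}$, Lemma \ref{L:key} also gives
\[
\sqrt{EF}-CM=\frac1{2\kappa}\bigl(\|Tv-\kappa w\|^2+\|Rv\|^2\bigr)
=\frac1{2\kappa}\Bigl\|\varphi Y\,\nabla_{s,\sigma}\frac{v}{\varphi Y}\Bigr\|^2 .
\]
In the variable $x$, this is the pair of deficit identities
\cite[Theorems 1.2 and 1.3]{LLLS}, whose parameter $\lambda$ is our
$\kappa^{-1/2}$.
\end{remark}

\begin{remark}
The orthant enters only through $Y$ and $\mu$. If $n\ge2$ and $\Omega$ is the
cone over a Lipschitz domain $\omega\subsetneq\Sn$, take for $\mu$ and $Y>0$ the
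first Dirichlet eigenvalue and eigenfunction of $\omega$. The same proof gives the
sharp constant $\sqrt{h^2+\mu}+|\tau|/2$ and, for $\tau\ne0$, the extremals
$c\,Y(x/|x|)\,|x|^{-h+\eps\theta}\exp(\lambda|x|^\tau/\tau)$ with
$\lambda\tau<0$.
\end{remark}

\section*{Appendix: approximation of the extremals}

We truncate against a slowly growing function, a standard device in potential
theory. This removes the walls, the origin and infinity in one step.

\begin{lemmaapp}\label{L:approx}
Let $\tau\ne0$ and $\kappa>0$, and let $\varphi$ be given by \eqref{eq:phi}. Let
$V=\varphi Y$ on one component of $Z$, and $V=0$ on the other if there is one.
Then the function $U$ on $\Omega$ that corresponds to $V$ belongs to $S_{a,b}$.
\end{lemmaapp}

\begin{proof}
We work on the chosen component and write $\nabla=(\partial_s,\nabla_\sigma)$.
With $y=e^{\tau s}$ we have $\varphi=y^{\theta/|\tau|}e^{-\kappa y/|\tau|}$, and
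the measure $ds$ becomes $dy/(|\tau|y)$. Hence $\varphi$ is bounded,
$y\varphi\in L^2(ds)$, and $\varphi\in L^2(ds)$ unless $\theta=0$. If $\theta=0$,
then $h=\mu=0$, so $k=0$ or $n=k=1$, and $Y\equiv1$. Since
$\varphi'=\eps(\theta-\kappa y)\varphi$, in all cases $hV$, $e^{\tau s}V$ and
$\nabla V$ are square integrable.

Let $\ell(s)=\log(2+|s|)$, so that $\ell'\in L^2(\R)$, and for $\delta>0$ put
$V_\delta=(V-\delta\ell)_+$. Since $\varphi$ and $Y$ are bounded, $Y$ vanishes on
$\partial\omega$, $\ell\ge\log2$ and $\ell\to\infty$ as $|s|\to\infty$, the
function $V_\delta$ is Lipschitz with compact support in $Z$. By mollification,
the corresponding $U_\delta$ belongs to $S_{a,b}$. Moreover,
\[
V-V_\delta=\min\{V,\delta\ell\},\qquad
|\nabla(V-V_\delta)|\le|\nabla V|\,\mathbf 1_{\{V\le\delta\ell\}}+\delta|\ell'|
\quad\text{a.e.}
\]
As $V>0$, dominated convergence shows that $h(V-V_\delta)$,
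$e^{\tau s}(V-V_\delta)$ and $\nabla(V-V_\delta)$ tend to $0$ in $L^2$ as
$\delta\to0$. By \eqref{eq:EF}, $\|U-U_\delta\|_{a,b}\to0$.
\end{proof}

\end{document}
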